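\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathsf B}
\newcommand{\cE}{\mathsf E}
\newcommand{\cH}{\mathsf H}
\newcommand{\cQ}{\mathsf Q}
\newcommand{\cS}{\mathsf S}
\newcommand{\cX}{\mathsf X}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\XExt}{\mathsf{XExt}}
\newcommand{\OpExt}{\mathsf{OpExt}}
\newcommand{\Tors}{\mathsf{Tors}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Eq}{\mathsf{Eq}}

\begin{document}

\title{A short route to the third cohomology $2$-group}
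\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cigoli, Mantovani and Metere showed that inverting the vertical arrows of a product preserving opfibration over an additive category turns its fibres into symmetric $2$-groups. For crossed extensions, they identified the homotopy invariants with $H^3$ and $H^2$, and the auto-equivalences of the unit with abelian extensions. We give a short, direct proof of these results. It replaces the bicategory of fractions of crossed modules by the computation of one representable functor, which takes a pullback, a path object and the Yoneda lemma. The construction and the computation of its invariants hold in every Barr-exact category.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $C$ be a group and $(B,\xi)$ a $C$-module. The abelian extensions of $C$ which induce $(B,\xi)$ form a groupoid $\OpExt(C,B,\xi)$. The crossed extensions
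\[
\xymatrix{0\ar[r]&B\ar[r]^-j&E_2\ar[r]^\partial&E_1\ar[r]^-p&C\ar[r]&0}
\]
which induce $(B,\xi)$ form a category $\XExt(C,B,\xi)$ that is not a groupoid. Under Baer sum, the connected components of these two categories are the classical cohomology groups $H^2(C,B,\xi)$ and $H^3(C,B,\xi)$ (see \cite{Homology} and \cite{Holt,Hueb}). We take these descriptions as definitions, as is customary in semi-abelian categories.

The Baer sum makes $\OpExt(C,B,\xi)$ itself a symmetric $2$-group $\cH^2(C,B,\xi)$ (see \cite{Bourn99,CM16}). Cigoli, Mantovani and Metere \cite{CMM} found the analogue in degree three. Their result has three parts.
\begin{itemize}
\item[(a)] Inverting the vertical arrows of an opfibration which strictly preserves finite products gives a cartesian monoidal opfibration with groupoidal fibres. Over an additive base, these fibres are symmetric $2$-groups and change of base is symmetric monoidal \cite[Proposition 4.6]{CMM}.
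\item[(b)] For crossed extensions, the resulting $2$-group $\cH^3(C,B,\xi)$ has $\pi_0\cong H^3(C,B,\xi)$ and $\pi_1\cong H^2(C,B,\xi)$.
\item[(c)] There is a symmetric strict monoidal equivalence from $\cH^2(C,B,\xi)$ to the $2$-group $\Eq(I_\xi)$ of butterfly auto-equivalences of the unit \cite[Theorem 4.7]{CMM}.
\end{itemize}
They also note that groups may be replaced by any strongly protomodular semi-abelian category.

The proof in \cite{CMM} draws on several earlier theories. Part (a) uses coinverters of fibrations \cite{Cat-frac}, the monoidal Grothendieck construction \cite{MV2020} and the characterization of pseudofunctors sending groups to $2$-groups \cite{groupal}. For (b), every arrow of the category of fractions is first described by one of Noohi's butterflies \cite{Noohi}. This depends on the theorem that butterflies form a bicategory of fractions \cite{AMMV13}, and on further results of \cite{categorical_ot,Cat-frac,CM16}. Part (c) uses a recognition criterion for push forwards \cite{pf}.

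We prove (a), (b) and (c), including the semi-abelian case, in Theorems \ref{thm:fact}, \ref{thm:inv} and \ref{thm:Eq}, using none of those results. The main saving is in (b), where the description of all fractions turns out to be unnecessary (and we do not reprove it). An automorphism of the unit $I$ amounts to a fraction $1\to I$ out of the terminal object. The Yoneda lemma identifies such fractions with classes of \v{C}ech cocycles, and these are classes of torsors, that is, of abelian extensions. Since the argument involves only finite limits and quotients, it applies to any Barr-exact category. Apart from general category theory, we quote only the standard translations of modules, abelian extensions and crossed modules into internal abelian groups, torsors and groupoids.

The individual devices have earlier sources. Baer sums are obtained from cocartesian arrows in \cite{Groth,Bourn99}. Fibrewise localization is treated in \cite[\S2.8]{CZ}, and our argument for products of fractions is that of \cite{Day,KLW}. That auto-equivalences of a gerbe are torsors goes back to Giraud \cite{Giraud}. Closest to our proof of (b) is Jardine's description of homotopy classes of maps by cocycles \cite[Theorems 2 and 5]{Jardine}. He assumes a model structure, for which we substitute the Yoneda lemma and K.~S.~Brown's factorization argument \cite{Brown}.

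\bigskip

Categories are written in sans-serif letters, and $gf$ or $g\cdot f$ means $f$ followed by $g$. An arrow is \emph{vertical} for a functor if it is sent to an identity. A \emph{symmetric $2$-group} is a symmetric monoidal groupoid whose objects are invertible up to isomorphism. Its group of components is $\pi_0$, and the automorphism group of its unit is $\pi_1$. Categories of fractions and sets of components are formed in a larger universe when necessary.

\section{Preliminaries}\label{sec:prelim}

Let $P\colon\cX\to\cB$ be an opfibration with groupoidal fibres. Every arrow of $\cX$ is a cocartesian arrow followed by a vertical isomorphism, so it is cocartesian. In particular:
\begin{itemize}
\item[(U)] if $f\colon x\to y$ and $g\colon x\to z$ satisfy $Pf=Pg$, then $g=hf$ for a unique vertical arrow $h$, and $h$ is invertible.
\end{itemize}
An opfibration between categories with finite products is \emph{cartesian monoidal} when it preserves them strictly and cocartesian arrows are closed under products. With groupoidal fibres, the second condition is therefore automatic.

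\begin{Proposition}\label{prop:2gp}
Let $P\colon\cX\to\cB$ be a cartesian monoidal opfibration with groupoidal fibres, and let $\cB$ be additive. Then the fibres are symmetric $2$-groups and the change-of-base functors are symmetric monoidal.
\end{Proposition}

\begin{proof}
Fix $b$ in $\cB$. Lift $0\to b$ to an arrow $e\colon1\to I$. For $x,y$ over $b$, lift the addition $b\times b\to b$ to an arrow $q\colon x\times y\to x\otimes y$. Given $u\colon s\to x$ and $v\colon s\to y$, put $[u,v]=q\langle u,v\rangle$, and write $e$ also for $s\to1\to I$. Then
\[
P[u,v]=Pu+Pv,\qquad Pe=0.
\]
We now proceed as for the tensor product of modules. Define $f\otimes g$, for vertical $f$ and $g$, by $(f\otimes g)[u,v]=[fu,gv]$, and define the constraints by
\begin{equation}\label{eq:constraints}
[[u,v],w]\mapsto[u,[v,w]],\quad [u,v]\mapsto[v,u],\quad [e,u]\mapsto u,\quad [u,e]\mapsto u.
\end{equation}
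Each rule determines a vertical isomorphism, because its two sides lie over the same arrow: apply (U) with the variables taken to be product projections, and obtain the general case by precomposition. By (U) again, parallel vertical arrows are equal once they agree on one such expression. This gives functoriality, naturality and coherence. For instance, both sides of the pentagon send $[[[u,v],w],z]$ to $[u,[v,[w,z]]]$.

Lift $-1_b$ to $n\colon x\to x^*$. The arrows $[1_x,n]\colon x\to x\otimes x^*$ and $e\colon x\to I$ both lie over $0$, so $x\otimes x^*\cong I$.

Finally, given $\beta\colon b\to b'$, write $\beta u$ for $u$ followed by the chosen lifting $x\to\beta_*x$. The rules $[\beta u,\beta v]\mapsto\beta[u,v]$ and $e\mapsto\beta e$ make $\beta_*$ symmetric monoidal, by the same existence and uniqueness argument.
\end{proof}

This is the canonical structure considered in \cite{groupal,CMM}: the tensor product is the push forward of the cartesian product along addition.

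From now on $\cE$ is a Barr-exact category, and $\Ab(\cE)$ is the additive category of its internal abelian groups. Regular epimorphisms are called \emph{surjective}, and $U$ is \emph{inhabited} if $U\to1$ is surjective. We check properties of finite limits and quotients on elements. This is legitimate because the data lie in a small exact subcategory, which has a jointly conservative family of functors to $\Set$ preserving finite limits and surjections \cite{Barr}.

For $A$ in $\Ab(\cE)$, an \emph{$A$-torsor} is an inhabited object $X$ with an $A$-action such that, for all $x,y$, there is a unique $a$ with $a+x=y$. We denote this $a$ by $d_X(x,y)$. A morphism of torsors over $\alpha\colon A\to A'$ is a map $f$ with $f(a+x)=\alpha a+fx$. This defines a functor $\Tors(\cE)\to\Ab(\cE)$. Its fibres are groupoids, and it strictly preserves finite products, which are formed componentwise.

\begin{Lemma}\label{lem:glue}
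Let $U$ be inhabited and let $z\colon U\times U\to A$ satisfy $z(u,v)+z(v,w)=z(u,w)$. There are an $A$-torsor $X_z$ and a map $\eta\colon U\to X_z$ with $\eta v=z(u,v)+\eta u$, having the following property. For every $\alpha\colon A\to A'$ and every $A'$-torsor $Y$, each map $f\colon U\to Y$ with $fv=\alpha z(u,v)+fu$ extends uniquely along $\eta$ to a morphism $X_z\to Y$ over $\alpha$.
\end{Lemma}

\begin{proof}
Let $X_z$ be the quotient of $A\times U$ by the equivalence relation which identifies $(a,v)$ with $(a+z(u,v),u)$, and let $\eta u$ be the class of $(0,u)$. Given $u$, every class has exactly one representative $(a,u)$, so translation in the first coordinate makes $X_z$ a torsor. The extension of $f$ is induced by $(a,u)\mapsto\alpha a+fu$.
\end{proof}

Applied to $\alpha\cdot d_X$, the lemma provides a cocartesian arrow $\eta\colon X\to\alpha_*X$. Hence Proposition \ref{prop:2gp} makes the $A$-torsors a symmetric $2$-group with unit $A$. We call it $\cH^2(A)$, following the numbering of group cohomology.

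The case of interest is $\cE=\cS/C$, where $\cS$ is the category of groups or any strongly protomodular semi-abelian category. Sending $(B,\xi)$ to $A=(B\rtimes_\xi C\to C)$ is an equivalence $\Mod(C)\simeq\Ab(\cE)$, under which abelian extensions
\[
\xymatrix{0\ar[r]&B\ar[r]^\kappa&X\ar[r]^\gamma&C\ar[r]&0}
\]
and their morphisms correspond to torsors and their morphisms \cite{Beck,BJ}. For groups, $(b,\gamma x)$ acts on $x$ by sending it to $\kappa b+x$. Thus $\cH^2(A)$ is $\cH^2(C,B,\xi)$.

\section{Crossed extensions}\label{sec:XExt}

Crossed modules in $\cS$ are equivalent to internal groupoids \cite{Janelidze}. The groupoid $G$ of $\partial\colon E_2\to E_1$ has $G_0=E_1$ and $G_1=E_2\rtimes E_1$. For groups, $(x,g)$ is an arrow from $g$ to $\partial x+g$. A \emph{crossed extension} of $C$ is a crossed module with a chosen cokernel $p\colon E_1\to C$ and a chosen kernel $j\colon B\to E_2$. The action of $E_1$ on $B$ descends to a module structure $\xi$, which defines $P_C\colon\XExt(C)\to\Mod(C)$.

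Following \cite{Bourn02,Rodelo}, we express these data in $\cE=\cS/C$. The cokernel of $\partial$ is the object of components of $G$. So the choice of $p$ amounts to making $G$ a groupoid in $\cE$ with $G_0$ inhabited and $G_1\to G_0\times G_0$ surjective. The loops of $G$ form the object $\ker\partial\rtimes E_1$. So the choice of $j$ amounts to an isomorphism $(a,x)\mapsto a_x$, of groups over $G_0$, from $A\times G_0=B\rtimes E_1$ to the loops.

For $g\colon x\to y$ we have $a_y\cdot g=g\cdot a_x$. Indeed, this holds where $a=0$ and where $g$ is an identity, and these two subobjects of $A\times G_1$ are jointly epimorphic by protomodularity. Writing $a+g$ for this arrow leads to the following notion, which makes sense in any exact category and has the form of Murray's bundle gerbes \cite{Murray}.

\begin{Definition}
An \emph{$A$-gerbe} is a groupoid $G$ in $\cE$, with $G_0$ inhabited, together with an $A$-torsor structure on $G_1$ in $\cE/(G_0\times G_0)$ such that
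\begin{equation}\label{eq:gerbe}
(a+g)\cdot(a'+f)=(a+a')+g\cdot f.
\end{equation}
A morphism of gerbes over $\alpha\colon A\to A'$ is a functor $F$ with $F(a+g)=\alpha a+Fg$. We write $P\colon\Ger(\cE)\to\Ab(\cE)$ for the resulting projection.
\end{Definition}

A gerbe gives back the isomorphism onto the loops by $a_x=a+1_x$, and a morphism acts on loops by $\alpha$. Hence, for $\cE=\cS/C$, we have an equivalence $\XExt(C)\simeq\Ger(\cE)$ which is compatible with the projections and is an equivalence on each fibre. We use it to identify $P_C$ with $P$.

\begin{Proposition}\label{prop:ger}
The functor $P\colon\Ger(\cE)\to\Ab(\cE)$ is an opfibration which strictly preserves finite products.
\end{Proposition}

\begin{proof}
Products are componentwise. To lift $\alpha\colon A\to A'$ at $G$, keep the objects and push forward the torsor $G_1$ in $\cE/(G_0\times G_0)$. Compose the new arrows by $(a+\eta g)\cdot(a'+\eta f)=(a+a')+\eta(gf)$, which is well defined by \eqref{eq:gerbe}. A morphism $F\colon G\to H$ over $\alpha'\alpha$ then has a unique extension over $\alpha'$, namely the functor $a+\eta g\mapsto\alpha'a+Fg$.
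\end{proof}

Two kinds of gerbe will be needed. The group $A$, seen as a groupoid with one object, is an $A$-gerbe $I$. It corresponds to the crossed extension $I_\xi$ with $\partial=0\colon B\to C$. For inhabited $U$, the groupoid $\nabla U$ with objects $U$ and exactly one arrow between any two of them is a $0$-gerbe. Its map $t_U\colon\nabla U\to1$ to the terminal gerbe is vertical.

\section{The symmetric $2$-group $\cH^3(C,B,\xi)$}\label{sec:H3}

We begin with the general factorization.

\begin{Theorem}\label{thm:fact}
Let $P\colon\cX\to\cB$ be an opfibration between categories with finite products, which preserves them strictly. Write $P=\overline PQ$, where $Q\colon\cX\to\cQ$ is the localization at the vertical arrows. Then $Q$ preserves finite products, and $\overline P$ is a cartesian monoidal opfibration whose fibre over $b$ is the groupoid obtained by inverting all arrows of the fibre $\cX_b$. If $\cB$ is additive, these fibres are symmetric $2$-groups and the change-of-base functors are symmetric monoidal.
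\end{Theorem}

\begin{proof}
Naturality with respect to an invertible arrow implies naturality with respect to its inverse. So natural transformations pass to categories of fractions, with the same components. In particular, the operation $L$ which inverts all arrows of a category is a $2$-functor.

Present $\cX$ as the Grothendieck construction of the pseudofunctor $b\mapsto\cX_b$, and let $\cQ$ be that of $b\mapsto L\cX_b$. Then $\cQ\to\cB$ is an opfibration with the stated fibres, and there is a functor $Q\colon\cX\to\cQ$ over $\cB$ which is the identity on objects. A functor $F$ out of a Grothendieck construction consists of functors $F_b$ on the fibres and natural transformations $F_b\Rightarrow F_{b'}\beta_*$ for $\beta\colon b\to b'$, subject to unit and composition equations between components. If $F$ is defined on $\cX$ and inverts vertical arrows, each $F_b$ extends uniquely to $L\cX_b$, while the components and equations stay the same. So $Q$ is the localization.

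Products of vertical arrows are vertical. Hence $\times\colon\cX\times\cX\to\cX$ descends, one variable at a time, to a functor $\cQ\times\cQ\to\cQ$. The diagonals and projections remain natural and satisfy the triangle identities, so this functor is the product of $\cQ$. Likewise the arrows $x\to1$ remain natural, with the identity as component at $1$, so $1$ is terminal in $\cQ$. Thus $Q$ and $\overline P$ strictly preserve finite products, and Proposition \ref{prop:2gp} gives the last assertion.
\end{proof}

Apply this to Proposition \ref{prop:ger}. From now on $\cQ$ is the localization of $\Ger(\cE)$, and we omit $Q$ from the notation. The fibre of $\overline P$ over $A$ is a symmetric $2$-group $\cH^3(A)$, with unit $e\colon1\to I$. For $\cE=\cS/C$ it is the \emph{third cohomology $2$-group} $\cH^3(C,B,\xi)$ of \cite{CMM}.

To find its $\pi_1$ we compute the functor $\cQ(1,-)$. A \emph{cocycle} in a gerbe $G$ is a functor $z\colon\nabla U\to G$ with $U$ inhabited. It is automatically a morphism of gerbes. A morphism from $z$ to $z'\colon\nabla U'\to G$ is a map $f\colon U\to U'$ with $z=z'\cdot\nabla f$. Let $T(G)$ be the set of connected components of the category of cocycles in $G$. Composition makes $T$ a functor on $\Ger(\cE)$.

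\begin{Lemma}\label{lem:T}
The functor $T$ inverts vertical arrows, and
\[
\theta\colon T(G)\to\cQ(1,G),\qquad [z\colon\nabla U\to G]\mapsto z\cdot t_U^{-1},
\]
is a bijection for every gerbe $G$.
\end{Lemma}

\begin{proof}
Let $w\colon G\to H$ be vertical. It is fully faithful, since a morphism of $A$-torsors is invertible.

Suppose first that $w$ is surjective on objects. For a cocycle $z\colon\nabla U\to H$, the pullback $U'=U\times_{H_0}G_0$ is inhabited. By full faithfulness, $\pr_2\colon U'\to G_0$ extends uniquely to a cocycle $z'$ in $G$ with $wz'=z\cdot\nabla\pr_1$. This construction is functorial in $z$. There are morphisms $\pr_1\colon wz'\to z$ and, for each cocycle $y$ in $G$, $\langle1,y_0\rangle\colon y\to(wy)'$. So $z\mapsto z'$ induces an inverse of $Tw$.

For arbitrary $w$, let $M$ be the gerbe whose objects are the pairs $(x,h)$, with $x$ an object of $G$ and $h$ an arrow of $H$ with source $wx$. Its arrows $(x,h)\to(x',h')$ are the arrows $g\colon x\to x'$ of $G$. Consider the commutative diagram of vertical morphisms
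\[
\xymatrix{
&G\ar@{=}[dl]\ar[d]^s\ar[dr]^w\\
G&M\ar[l]^l\ar[r]_r&H
}
\]
where $sx=(x,1_{wx})$, $l$ forgets $h$, and $r$ sends $(x,h)$ to the target of $h$ and $g$ to $h'\cdot wg\cdot h^{-1}$. The morphism $l$ is surjective on objects because it is split. So is $r$, because $G_0$ is inhabited and $H_1\to H_0\times H_0$ is surjective. By the first case $Tl$ and $Tr$ are bijective, hence so are $Ts$ and $Tw$.

Therefore $T$ extends to $\cQ$. The map $\theta$ is well defined, since $\nabla f\cdot t_U^{-1}=t_{U'}^{-1}$ for every $f\colon U\to U'$. It is natural on $\Ger(\cE)$, hence on $\cQ$. The set $T(1)$ has a single element $*$, the class of the identity cocycle, and $\theta(*)$ is the identity of $1$. Put $\psi(k)=T(k)(*)$ for $k$ in $\cQ(1,G)$. Naturality gives $\theta\psi(k)=k$, while
\[
\psi\theta[z]=T(z)\,T(t_U)^{-1}(*)=T(z)[1_{\nabla U}]=[z].\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:inv}
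Let $A$ be an abelian group in a Barr-exact category. Then $\pi_0\cH^3(A)$ is the group of connected components of $A$-gerbes under Baer sum, and $\pi_1\cH^3(A)\cong\pi_0\cH^2(A)$. In particular, for groups and in every strongly protomodular semi-abelian category,
\[
\pi_0\cH^3(C,B,\xi)\cong H^3(C,B,\xi),\qquad \pi_1\cH^3(C,B,\xi)\cong H^2(C,B,\xi).
\]
\end{Theorem}

\begin{proof}
Inverting arrows does not change connected components. The arrow $G\times H\to G\otimes H$ may be taken to be the push forward along addition in $\Ger(\cE)$, which is the definition of the Baer sum. This settles $\pi_0$.

The addition of $A$ makes $I$ an abelian group object with zero $e$ in $\Ger(\cE)$, hence in $\cQ$. So arrows into $I$ can be added, and both precomposition and $\overline P$ respect sums. All arrows $1\to I$ lie over $0\to A$. By (U), the map
\[
\pi_1\cH^3(A)\to\cQ(1,I),\qquad\varphi\mapsto\varphi e,
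\]
is therefore bijective. Its inverse sends $k$ to the translation $\tau_k=1_I+kt$, where $t\colon I\to1$, since $\tau_k$ is vertical and $\tau_ke=k$. It is an isomorphism of groups because $\tau_k\tau_{k'}e=\tau_kk'=k'+k$.

Cocycles in $I$ are exactly the maps $z$ of Lemma \ref{lem:glue}. For $\alpha=1_A$, that lemma says that the functor $X\mapsto d_X$ from $A$-torsors to cocycles in $I$ has a left adjoint. It thus induces a bijection on connected components, and Lemma \ref{lem:T} shows that
\[
\pi_0\cH^2(A)\to\cQ(1,I),\qquad[X]\mapsto d_X\cdot t_X^{-1},
\]
is bijective. Since $q\colon X\times Y\to X\otimes Y$ lies over addition, we have
\[
d_{X\otimes Y}\cdot\nabla q=d_X\cdot\nabla\pr_1+d_Y\cdot\nabla\pr_2 .
\]
Precomposing with $t_{X\times Y}^{-1}$ shows that this bijection is additive too.
\end{proof}

It remains to prove (c), so let $\cE=\cS/C$. Only butterflies from $I_\xi$ to itself occur in the statement, and we recall the definitions of \cite{AMMV13,CMM} in this case. Such a butterfly is a diagram
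\[
\xymatrix@R=2.5ex{
B\ar[rr]^0\ar[dr]_\lambda&&C\\
&X\ar[ur]_\gamma\ar[dr]^\gamma\\
B\ar[rr]_0\ar[ur]^\kappa&&C
}
\]
where $(\kappa,\gamma)$ is an abelian extension inducing $\xi$, and $\lambda$ is equivariant with $\gamma\lambda=0$. Thus $\lambda=\kappa\cdot(-\beta)$ for a unique module endomorphism $\beta$, which is the one induced by the butterfly. The groupoid $\Eq(I_\xi)$ consists of the butterflies with $\beta=1$ and the isomorphisms commuting with their diagonal maps. For an extension $X$, let $\Phi(X)$ be the butterfly with $\lambda=-\kappa$.

The tensor product of $\Eq(I_\xi)$ is composition. The middle object of $\Phi(X')\cdot\Phi(X)$ is the codomain of a cokernel $q'$ of $\langle\kappa,-\kappa'\rangle\colon B\to X\times_CX'$. Its diagonal maps are $q'\langle-\kappa,0\rangle$, $q'\langle0,\kappa'\rangle$ and the induced map to $C$. The identity butterfly is $\Phi(B\rtimes_\xi C)$. Associativity and symmetry are induced by those of $\times_C$, and the unit constraints by the action of $B\rtimes_\xi C$ on $X$.

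\begin{Theorem}\label{thm:Eq}
The functor $\Phi\colon\cH^2(C,B,\xi)\to\Eq(I_\xi)$ is a symmetric strict monoidal equivalence.
\end{Theorem}

As in \cite{CMM}, strictness presupposes matching choices of universal arrows on the two sides. With other choices, the equalities below become canonical isomorphisms.

\begin{proof}
By the description above, $\Phi$ is an isomorphism of groupoids. The morphism of extensions $q\colon X\times_CX'\to X\otimes X'$ is the identity on $C$ and the addition $B\times B\to B$ on kernels. Hence it is surjective, and its kernel is that of the addition, namely the antidiagonal $\langle\kappa,-\kappa'\rangle$. A surjection in $\cS$ is the cokernel of its kernel, so we may take $q'=q$. If $\bar\kappa\colon B\to X\otimes X'$ is the kernel inclusion, then $q\langle0,\kappa'\rangle=\bar\kappa$ and $q\langle-\kappa,0\rangle=-\bar\kappa$. Therefore
\[
\Phi(X')\cdot\Phi(X)=\Phi(X\otimes X').
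\]
The unit $A=B\rtimes_\xi C$ goes to the identity butterfly. Finally, the rules \eqref{eq:constraints} are precisely the constraints of $\Eq(I_\xi)$, since equivariance extends the last two to $[a,u]\mapsto a+u$ and $[u,a]\mapsto a+u$.
\end{proof}

\begin{Remark}
The isomorphism of Theorem \ref{thm:inv} agrees with the one in \cite{CMM}. There $\Phi(X)$ stands for the span formed by the crossed module $B\times B\to X$, $(b,b')\mapsto-\kappa b+\kappa b'$, and its two projections to $I_\xi$. In the coordinates $(b,b'-b)$ this crossed module is $I\times\nabla X$, and the legs are $\pr_1$ and $\pr_1+d_X\pr_2$. The associated fraction is
\[
(\pr_1+d_X\pr_2)\cdot\pr_1^{-1}=1_I+d_X\,t_X^{-1}\,t,
\]
which is the translation we attached to $X$. Consequently, passing from butterflies to fractions is an isomorphism $\pi_0\Eq(I_\xi)\cong\pi_1\cH^3(C,B,\xi)$.

Two further facts from \cite{CMM} also follow. Replacing $j$ by $-j$ in a crossed extension $E$ gives a pseudo-inverse $E^*$, since the identities of $E_2$ and $E_1$ define an arrow $E\to E^*$ over $-1_B$. For groups, $\cQ$ is locally small: the arrows between two objects over a given module morphism form a hom-set of a $2$-group, which is empty or in bijection with its $\pi_1$.
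\end{Remark}

\end{document}
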